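\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\sB}{\mathsf B}
\newcommand{\tw}{\mathtt w}
\newcommand{\bx}{\boldsymbol x}

\title[Spectral gap through total variation smoothing]{Spectral gap for the
stochastic primitive equations through total variation smoothing}
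\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Lin, Liu and Lu that the
three-dimensional primitive equations with a saturating finite-rank Brownian
forcing have a spectral gap in a weighted logarithmic Wasserstein distance.
The proof yields more: the transition probabilities have a logarithmic modulus
of continuity in total variation, and they converge exponentially in that norm.

The hypoelliptic analysis is carried out on a Galerkin system, whose adjoint
equation can be solved forward in time. It\^o's formula and the Carbery--Wright
inequality then observe the frequencies below $N$ at cost $e^{CN\log N}$. This
is small enough to make nearby solutions meet in finite time, after which the
classical Harris argument applies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the long-time behaviour of the randomly forced primitive equations
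on $\T^3=(\R/2\pi\Z)^3$,
\begin{align}\label{eq:intro}
\begin{split}
 \dd v+\bigl[(v\cdot\nabla_h)v+w\partial_zv-\nu\Delta v+\nabla_h\mathsf p\bigr]\dd t
 &=\sum_{i=1}^m b_i\dd W^i_t,\\
 \partial_z\mathsf p=0,\qquad \nabla_h\cdot v+\partial_zw&=0.
\end{split}
\end{align}
The horizontal velocity $v$ is even in $z$, the vertical velocity $w$ is odd,
and $\nu>0$ is fixed. The $W^i$ are independent Brownian motions and the
$b_i$ are trigonometric polynomials.

Strong solutions are global, both without noise \cite{CT} and with it
\cite{DGTZ}. Invariant measures were constructed in \cite{GHKVZ}, and mixing
under a bounded finite-dimensional force was obtained in \cite{BGN}. The case of
degenerate white noise was settled by Lin, Liu and Lu \cite{LLL}, whose
introduction also surveys the nondegenerate case. Our purpose is to reprove
their theorem by a simpler method.

\medskip
\noindent{\bf Main Theorem.} {\it Let the forcing be phase-complete and satisfy
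quantitative quadratic saturation. Then \eqref{eq:intro} has a unique invariant
measure, of full support in $H^1$. Its Markov semigroup has a spectral gap in
the weighted logarithmic Wasserstein distances built on the $L^2$ and $H^1$
norms. Moreover, the transition probabilities converge exponentially in total
variation.}
\medskip

The precise statement is Theorem~\ref{thm:main}. All but the last sentence is
due to \cite{LLL}; we have not found the total variation estimate in the
literature. No result of \cite{LLL} is assumed. Apart from textbook facts, we
use only the global existence of strong solutions and the Carbery--Wright
inequality.

\subsection{From approximate to exact coupling}
Let $J$ and $\mathcal A$ be the derivatives of the solution at time $T$ with
respect to the initial state and the noise. As in \cite{HM06}, an inequality
\begin{align}\label{eq:intro-obs}
 JJ^*\le M^2\mathcal A\mathcal A^*+\delta^2I
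\end{align}
says that an initial error of size $r$ can be reduced to $\delta r$ by a shift
of the noise of size $Mr$. In \cite{LLL} it is proved on an event of positive
probability, with $M=e^{CN^2}$ and $\delta\approx e^{-cN^2}$, where $N$ is a
frequency cutoff. The shift anticipates the noise. It is implemented there by a
nonlinear Gaussian change of variables, which needs derivatives of the shift,
and the resulting partial contraction is fed into a weak Harris scheme in the
spirit of \cite{HMS}.

We simplify both steps. First, we write the noise as
$W=\sqrt{1-\sigma^2}\,W'+\sigma W''$, as in Mehler's formula. The shift is
computed from $W'$ and applied to $W''$. Given $W'$, it is then a deterministic
Cameron--Martin translation, and only its measurability matters.

Second, we obtain \eqref{eq:intro-obs} with probability close to one, with
$T=N^{-1/2}$, $M=e^{CN\log N}$ and $\delta=e^{-cN^{3/2}}$. Repeating the
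correction with growing $N$ makes two solutions meet in finite time. This is
the iteration of Lebeau and Robbiano \cite{LR}, applied to couplings. For
linear equations the link between null controllability and the strong Feller
property is classical \cite{DZ}; see \cite{LX} for a recent use of control
theory to this end. The classical Harris argument, in the form given in
\cite{HM11}, then proves the $L^2$ and $H^1$ statements at once.

\subsection{A finite-dimensional H\"ormander analysis}
The adjoint of a linearized parabolic equation runs backward in time and is
not adapted. For this reason \cite{LLL} uses controlled rough paths, bounds for
Lie brackets in a scale of analytic spaces, and pathwise frame estimates for
the Brownian signature.

Solutions are analytic in space, so truncation at frequency $N^2$ causes a
negligible error. The truncated adjoint can be solved forward in time, and it
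is then adapted. We can therefore follow the classical proof of H\"ormander's
theorem, with a stochastic Taylor expansion for each fixed covector and a net
over the sphere; see \cite{KS,Hairer}. The Carbery--Wright inequality \cite{CW}
supplies the dependence on the order of the expansion. It was used earlier for
Malliavin derivatives on Wiener chaos in \cite{NP}.

Several ingredients come from \cite{LLL} and are proved again here:
\begin{itemize}
\item the idea of playing brackets of length $O(N)$ against the dissipation
above frequency $N$;
\item the Lyapunov function and the energy estimates in
Lemmas~\ref{lem:diff} and~\ref{lem:cascade};
\item the transport matrices, the lattice paths and the determinant identity
in Section~\ref{sec:gen}, where a single self-interaction now replaces the
classification of holonomy groups;
\item the cancellation between two phases in the proof of full support, which
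follows the scaling method of \cite{AS,GHHM}.
\end{itemize}

\section{Setting and main results}\label{sec:setting}

Write $(\bx,z)\in\T^2\times\T$, and let $\bar v$ be the average of $v$ in $z$.
Let $H$ be the space of $v\in L^2(\T^3;\R^2)$ that are even in $z$, have mean
zero and satisfy $\nabla_h\cdot\bar v=0$. Its norm is $\|\cdot\|$, and
$\|\cdot\|_p$ is the $L^p$ norm. Put $A=-\Delta$, and let $H^s\subset H$ be the
Sobolev space with norm $\|A^{s/2}v\|$. The projection onto wave vectors of
length at most $N$ is $\Pi_N$, and $H_N=\Pi_NH$. Set
\begin{gather*}
 w(f)=-\int_0^z\nabla_h\cdot f\dd z',\qquad
 \mathsf Pf=f-\nabla_h\Delta_h^{-1}\nabla_h\cdot\bar f,\\
 B(f,g)=\mathsf P\{(f\cdot\nabla_h)g+w(f)\partial_zg\},\qquad
 \sB(f,g)=B(f,g)+B(g,f).
\end{gather*}
Then $\langle B(f,g),g\rangle=0$. With $Q:\R^m\to H$ defined by $Qe_i=b_i$,
equation \eqref{eq:intro} becomes
\begin{align}\label{eq:pe}
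 \dd v=F(v)\dd t+Q\dd W,\qquad F(v)=-\nu Av-B(v,v).
\end{align}

A solution is \emph{strong} if it lies in
$C_tH^1\cap L^2_{t,\mathrm{loc}}H^2$. For every $u\in H^1$ there is almost surely
a unique global strong solution starting from $u$, and these solutions define a
Markov semigroup $P_t$ on $H^1$ \cite[Theorem~1.3]{GHKVZ}. The equation also
makes sense with $W$ replaced by a continuous path $\omega$. We write
$\Phi_t(u,\omega)$ for its strong solution, which is unique by
Lemma~\ref{lem:diff}, and give $\Phi_t$ the value $0$ where there is none. This
is a Borel map.

We use $\|\mu_1-\mu_2\|_{\TV}=\sup_S|\mu_1(S)-\mu_2(S)|$. Constants $C,c>0$ may
depend on $\nu$, $Q$ and the exponents, but never on $N$ or on initial states.

\subsection{Quantitative quadratic saturation}
The next two definitions are those of \cite{LLL}. Let $E_0=\operatorname{Ran}Q$,
let $E_{j+1}$ be the span of $E_j$ and $\sB(E_j,E_j)$, and let
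$E_j^{\mathbb C}$ be the complexification of $E_j$. For $k\in\Z^2$, $n\ge0$ and
$a\in\mathbb C^2$ put
\[
 \phi_{k,n,a}=e^{\ii k\cdot\bx}\cos(nz)\,a,\qquad
 \phi_k=\phi_{k,0,k^\perp},\qquad k^\perp=(-k_2,k_1).
\]
The complexification of $H$ is spanned by the $\phi_{k,n,a}$ with $n\ge1$ and
the barotropic modes $\phi_k$ with $k\ne0$.

\begin{definition}\label{def:phase}
The forcing is \emph{phase-complete} if $E_0$ is spanned by finitely many pairs
$a(z)\cos(k\cdot\bx)$, $a(z)\sin(k\cdot\bx)$, where $k\in\Z^2$ and $a$ is an
even $\R^2$-valued trigonometric polynomial. The value $k=0$ is allowed.
\end{definition}

\begin{definition}\label{def:sat}
The forcing satisfies \emph{quantitative quadratic saturation} if, for some
$j$, the vectors $k\neq0$ with $\phi_k\in E_j^{\mathbb C}$ generate the group
$\Z^2$, and the levels $n\ge1$ at which $E_j^{\mathbb C}$ contains a nonzero
$\phi_{k,n,a}$ have greatest common divisor one.
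\end{definition}

Both conditions are assumed from now on.

\subsection{Main results}
Let $\alpha=\alpha(\nu)\ge1$ and $C_1=C_1(\nu)$ be as in
Lemma~\ref{lem:cascade}, and fix any $C_\nu\ge C_1/\nu$. For $\eta>0$ define
\[
 K(u)=1+\alpha\|u\|_8^8+\|\partial_zu\|_4^4+\|\nabla u\|^2,\qquad
 U(u)=U_\eta(u)=K(u)^\eta e^{C_\nu\eta\|u\|^2}.
\]
The space $\mathscr E=\{u\in H^1:K(u)<\infty\}$ is Polish for the norm
$\|u\|_{H^1}+\|u\|_8+\|\partial_zu\|_4$. Given a metric $d\le1$, put
\begin{align}\label{eq:cost}
 V=1+U(u)+U(v),\qquad \ell=1+\log\frac1{d(u,v)},\qquad
 d_q(u,v)=\min\bigl\{\sqrt V,\,V\ell^{-q/2}\bigr\},
\end{align}
with $d_q(u,u)=0$. For the primitive equations, $d_q$ refers to
$d=1\wedge\|u-v\|$, and $d_{q,1}$ is the same cost for
$d_1=1\wedge\|u-v\|_{H^1}$. For any cost $\mathsf c$, let
$\mathcal W_{\mathsf c}(\mu_1,\mu_2)$ be the infimum of $\E\,\mathsf c(X,Y)$ over
couplings of $\mu_1$ and $\mu_2$.

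\begin{theorem}\label{thm:main}
The semigroup $P_t$ has a unique invariant probability $\mu$ on $H^1$. It has
full support in $H^1$, and $\mu(\mathscr E)=1$. There is $\eta_0>0$ such that the
following hold for every $\eta\in(0,\eta_0]$, with constants $C,\gamma>0$, for
all $t\ge0$ and all probabilities $\mu_1,\mu_2$ on $\mathscr E$.
\begin{enumerate}
\item[(i)] If $0<q\le\eta$, then
$\mathcal W_{d_q}(\mu_1P_t,\mu_2P_t)\le Ce^{-\gamma t}\mathcal W_{d_q}(\mu_1,\mu_2)$.
\item[(ii)] If $0<q\le\eta/2$, then
$\mathcal W_{d_{q,1}}(\mu_1P_t,\mu_2P_t)\le Ce^{-\gamma t}\mathcal W_{d_{q,1}}(\mu_1,\mu_2)$.
\item[(iii)] For every $u\in H^1$,
\[
 \mathcal W_{d_1}(P_t(u,\cdot),\mu)\le\|P_t(u,\cdot)-\mu\|_{\TV}
 \le C\exp(C_\nu\eta\|u\|^2-\gamma t).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{LLL} and its corollary, where the ranges
are $q<\eta$ and $q<\eta/(\eta+2)$. Another choice of $\alpha$, or of an
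equivalent $H^1$ norm, changes the costs only by bounded factors. The minimal
ranks of saturating forcings are determined separately in \cite{LLL}; we do not
revisit them.
\end{remark}

\section{A total variation criterion}\label{sec:criterion}

In this section $P_t$ is a Markov semigroup on a Polish space $\mathcal X$,
$U\ge1$ is a Borel function, $d\le1$ is a continuous metric, and $q,T_0>0$. The
quantities $V$, $\ell$ and $d_q$ are defined by \eqref{eq:cost}.

We begin with a Lyapunov condition.

\begin{assumption}\label{ass:lyap}
For every $T$ one has $\sup_{t\le T}P_tU\le C_TU$. For all $t\ge T_0$ one has
$P_tU\le C\sqrt U$.
\end{assumption}

The next condition limits the separation of trajectories before time $T_0$.

\begin{assumption}\label{ass:amp}
The processes started from $u$ and $v$ have a coupling $(u_t,v_t)$, measurable
in $(u,v)$, such that
$\PP\{d(u_t,v_t)>e^\lambda d(u,v)\}\le CV\lambda^{-q}$ for $t\le T_0$ and
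$\lambda>0$.
\end{assumption}

The essential hypothesis is smoothing at time $T_0$.

\begin{assumption}\label{ass:smooth}
For $u\ne v$ one has $\|P_{T_0}(u,\cdot)-P_{T_0}(v,\cdot)\|_{\TV}\le CV\ell^{-q}$.
\end{assumption}

Finally, the sublevel sets of $U$ must be small.

\begin{assumption}\label{ass:small}
For every $R$ there are $T,p>0$ such that
$\|P_T(u,\cdot)-P_T(v,\cdot)\|_{\TV}\le1-p$ whenever $U(u),U(v)\le R$.
\end{assumption}

For a signed measure $\sigma$ write $\|\sigma\|_*=\int\sqrt U\dd|\sigma|$.

\begin{theorem}\label{thm:criterion}
Under Assumptions~\ref{ass:lyap}--\ref{ass:small}, there is an invariant
probability $\mu$ with $\|\mu\|_*<\infty$, and there are $C,\gamma>0$ such that
for all probabilities $\mu_1,\mu_2$ and all $t\ge0$,
\begin{align}
 \|\mu_1P_t-\mu_2P_t\|_*&\le Ce^{-\gamma t}\|\mu_1-\mu_2\|_*,\label{eq:harris}\\
 \mathcal W_{d_q}(\mu_1P_t,\mu_2P_t)&\le Ce^{-\gamma t}\mathcal W_{d_q}(\mu_1,\mu_2).
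 \label{eq:gap}
\end{align}
\end{theorem}

\subsection{Proof of the spectral gap criterion}
\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\emph{Step 1: the Harris argument.}
By Jensen's inequality there is $b\ge1$ with $P_t\sqrt U\le\frac12\sqrt U+b$ for
$t\ge T_0$. Put $S=\sqrt{U(u)}+\sqrt{U(v)}$. Choose $T$ and $p$ so that
Assumption~\ref{ass:small} covers all pairs with $S\le8b$. Total variation
distances do not increase with time, so we may take $T\ge T_0$. Let
$\beta=p/(2b)$ and $\|\sigma\|_\beta=\int(1+\beta\sqrt U)\dd|\sigma|$. Then
\[
 \|P_T(u,\cdot)-P_T(v,\cdot)\|_\beta\le
 \begin{cases}2-p+\beta S/2,&S\le8b,\\ 2+3\beta S/4,&S>8b.\end{cases}
\]
Both bounds are at most $\chi(2+\beta S)$ for a fixed $\chi<1$. If $\sigma\ne0$
has total mass zero, integration against
$\sigma^+\otimes\sigma^-/\sigma^+(\mathcal X)$ gives
$\|\sigma P_T\|_\beta\le\chi\|\sigma\|_\beta$. Together with
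Assumption~\ref{ass:lyap}, this proves \eqref{eq:harris}. By the contraction
principle, $P_T$ has exactly one invariant probability $\mu$ of finite norm.
Each $\mu P_t$ is another, so $\mu P_t=\mu$.

\emph{Step 2: times $t\ge T_0$.}
Observe that $d_q=\sqrt{V}\sqrt{1\wedge V\ell^{-q}}$. The Cauchy--Schwarz
inequality and Assumptions~\ref{ass:lyap} and~\ref{ass:smooth} therefore give
$\|P_{T_0}(u,\cdot)-P_{T_0}(v,\cdot)\|_*\le Cd_q(u,v)$. By \eqref{eq:harris},
\[
 \|P_t(u,\cdot)-P_t(v,\cdot)\|_*\le Ce^{-\gamma t}d_q(u,v).
\]
Integrate this against a coupling of $\mu_1$ and $\mu_2$. Since $d_q\le\sqrt V$,
a maximal coupling shows that $\mathcal W_{d_q}$ is at most a constant times
the $\|\cdot\|_*$ distance. This gives \eqref{eq:gap}.

\emph{Step 3: times $t\le T_0$.}
Let $V_t,\ell_t$ be the values of $V,\ell$ at the pair $(u_t,v_t)$ of
Assumption~\ref{ass:amp}. Taking $\lambda=\ell/2$, we have $\ell_t\ge\ell/2$
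outside an event of probability $CV\ell^{-q}$. Since $\E V_t\le CV$, it follows
that $\E(1\wedge V_t\ell_t^{-q})\le C(1\wedge V\ell^{-q})$. By Cauchy--Schwarz,
$\E d_q(u_t,v_t)\le Cd_q(u,v)$, and \eqref{eq:gap} follows.
\end{proof}

\subsection{Gaussian compensation by splitting the noise}
The following lemma permits anticipating shifts in the verification of
Assumption~\ref{ass:smooth}.

\begin{lemma}\label{lem:split}
Let $W',W''$ be Brownian motions on $[0,T]$ and $\Xi$ a random variable, all
three independent. Let $h\in L^2(0,T;\R^m)$ be a measurable function of
$(\Xi,W')$ with $\|h\|_{L^2}\le\varepsilon$. For $0<\sigma<1$ put
\[
 W=\sqrt{1-\sigma^2}\,W'+\sigma W'',\qquad \widetilde W_t=W_t+\int_0^th_s\dd s.
\]
Then $W$ is a Brownian motion independent of $\Xi$, and the laws of $(\Xi,W)$
and $(\Xi,\widetilde W)$ are within total variation distance
$\varepsilon/\sigma$.
\end{lemma}

\begin{proof}
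The first assertion is clear. Conditionally on $(\Xi,W')$, passing from $W$ to
$\widetilde W$ translates $W''$ by the fixed path $\sigma^{-1}\int_0^\cdot h$.
By the Cameron--Martin formula the relative entropy is at most
$\varepsilon^2/(2\sigma^2)$. Apply Pinsker's inequality and average.
\end{proof}

\section{Spectral gap for the primitive equations}\label{sec:pe}

We now check the four assumptions for \eqref{eq:pe}. The local theory is in
Appendix~\ref{app:local}, and the small-ball estimate for iterated integrals is
in Appendix~\ref{app:ito}.

\subsection{The Lyapunov structure and amplification tails}
Let $|f|_*$ be the norm of $L^4_{\bx}L^2_z$. Minkowski's inequality and the
embedding $H^{1/2}(\T^2)\subset L^4$ give $|f|_*\le C\|f\|_{H^{1/2}}$, and
clearly $|f|_*\le C\|f\|_4$. For each $\bx$,
\begin{align}\label{eq:vertical}
 \sup_z|w(f)|\le C\|\nabla_hf\|_{L^2_z},\qquad
 \sup_z|f-\bar f|\le C\|\partial_zf\|_{L^2_z}.
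\end{align}
Consequently
\begin{align}\label{eq:bilinear}
 \|B(f,g)\|\le C(|f|_*+|\nabla f|_*)\,|\nabla g|_*
 \le C\|f\|_{H^{3/2}}\|g\|_{H^{3/2}}.
\end{align}
Strong solutions belong to $L^4_{t,\mathrm{loc}}H^{3/2}$, because
$\|v\|_{H^{3/2}}^4\le\|\nabla v\|^2\|\Delta v\|^2$.

\begin{lemma}\label{lem:diff}
Put $\Theta(v)=\min\{K(v),1+\|v\|_{H^{3/2}}^4\}$. Then
\begin{align}\label{eq:onesided}
 |\langle B(\xi,v),\xi\rangle|\le\tfrac\nu2\|\nabla\xi\|^2+C\Theta(v)\|\xi\|^2.
\end{align}
The difference $\xi$ of two strong solutions $v,v'$ with the same driver
satisfies
\begin{align}
 \|\xi_t\|&\le\|\xi_0\|\exp\Bigl(C\int_0^t\Theta(v_s)\dd s\Bigr),\label{eq:L2diff}\\
 \|\xi_t\|_{H^1}&\le\|\xi_0\|_{H^1}
 \exp\Bigl(C\int_0^t\bigl(\|v_s\|_{H^{3/2}}^4+\|v'_s\|_{H^{3/2}}^4\bigr)\dd s\Bigr).
 \label{eq:H1diff}
\end{align}
\end{lemma}

\begin{proof}
The contribution of $\bar v$ to $\langle B(\xi,v),\xi\rangle$ is at most
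$C\|\nabla v\||\xi|_*^2$. For $v-\bar v$, integrate the horizontal transport
term by parts and use \eqref{eq:vertical}; the contribution is at most
$C|\partial_zv|_*|\xi|_*\|\nabla\xi\|$. Now $|\xi|_*^2\le C\|\xi\|\|\nabla\xi\|$,
so Young's inequality gives \eqref{eq:onesided}, with
$\|\nabla v\|^2+|\partial_zv|_*^4\le C\Theta(v)$.

For $\xi=v'-v$ we have $\partial_t\xi+\nu A\xi+B(v',\xi)+B(\xi,v)=0$. Testing
with $\xi$ gives \eqref{eq:L2diff}. Test with $A\xi$ instead. By
\eqref{eq:bilinear} the nonlinear terms are at most
$C(\|v\|_{H^{3/2}}+\|v'\|_{H^{3/2}})\|\xi\|_{H^1}^{1/2}\|\xi\|_{H^2}^{3/2}$.
Young's and Gronwall's inequalities give \eqref{eq:H1diff}.
\end{proof}

For smooth $v$ put $y=\partial_zv$ and
\[
 D_1=\int|v|^6|\nabla v|^2,\quad D_2=\int|y|^2|\nabla y|^2,\quad
 D=D_1+D_2+\|\Delta v\|^2,\quad \mathcal B=\|\nabla v\|^2+D/K.
\]
A dot denotes the derivative along the vector field $F$.

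\begin{lemma}\label{lem:cascade}
There are $\alpha\ge1$ and $c,C_1>0$, depending only on $\nu$, such that
\[
 \dot K\le-cD+C_1(1+\|\nabla v\|^2)K.
\]
Moreover, $K\le C(1+\mathcal B)^{10}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the $L^8$ norm.}
Transport does not contribute. The pressure gradient is a Calder\'on--Zygmund
transform of the vertical average of $(v\cdot\nabla_h)v+v\,\nabla_h\cdot v$, so
$\|\nabla_h\mathsf p\|_{L^{8/5}(\T^2)}\le C\|v\|_8\|\nabla v\|$. Since
$W^{1,8/7}(\T^2)\subset L^{8/3}$, the vertical average of $|v|^6v$ has
$L^{8/3}$ norm at most $C(\|v\|_8^7+\|v\|_8^3D_1^{1/2})$. Therefore
\begin{align*}
 \tfrac18(\|v\|_8^8)^{\cdot}
 &\le-\nu D_1+C\|\nabla v\|\bigl(\|v\|_8^8+\|v\|_8^4D_1^{1/2}\bigr)\\
 &\le-\tfrac\nu2D_1+C(1+\|\nabla v\|^2)\|v\|_8^8.
\end{align*}

\emph{Step 2: the vertical derivative.}
We have
\[
 \dot y+(v\cdot\nabla_h)y+w\partial_zy-\nu\Delta y
 =(\nabla_h\cdot v)y-(y\cdot\nabla_h)v.
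\]
Test with $|y|^2y$ and move the derivative off $v$. The right side is then at
most $CD_2^{1/2}(\int|v|^2|y|^4)^{1/2}$. Integration by parts in $z$ gives
\[
 \int|v|^2|y|^4=-\int v\cdot\partial_z(|v|^2|y|^2y)
 \le3\int|v|^3|y|^2|\partial_zy|\le3D_1^{1/2}D_2^{1/2}.
\]
Hence $\frac14(\|y\|_4^4)^{\cdot}\le-\frac\nu2D_2+CD_1$.

\emph{Step 3: the $H^1$ norm.}
We have $\|(v\cdot\nabla_h)v\|^2\le D_1+\|\nabla v\|^2$, and by
\eqref{eq:vertical},
$\|wy\|\le C\|\nabla v\|^{1/2}\|\Delta v\|^{1/2}\|y\|_4$. Thus
\[
 \tfrac12(\|\nabla v\|^2)^{\cdot}\le-\tfrac\nu2\|\Delta v\|^2
 +CD_1+C\|\nabla v\|^2(1+\|y\|_4^4).
\]
Add the three inequalities, with $\alpha$ large enough to absorb $CD_1$.

\emph{Step 4: coercivity.}
Agmon's inequality and interpolation give
\begin{align*}
 \|v\|_8^8&\le\|v\|_6^6\|v\|_\infty^2\le C\|\nabla v\|^7\|\Delta v\|,\\
 \|y\|_4^4&\le\|y\|^{8/5}\bigl\||y|^2\bigr\|_6^{6/5}
 \le C\|\nabla v\|^{8/5}(D_2+K)^{3/5}.
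\end{align*}
Since $D\le K\mathcal B$, we get $K\le C(1+\mathcal B)^4K^{3/5}$.
\end{proof}

For the solution $v_t$ starting from $u$, define
\[
 Z_T=\sup_{t\le T}K(v_t)+\int_0^T\|\Delta v_t\|^2\dd t.
\]

\begin{lemma}\label{lem:moments}
There is $\theta\in(0,1]$ such that, for $0<\eta\le\theta$ and $U=U_\eta$,
\begin{gather}
 P_tU(u)\le e^{Ct}U(u),\qquad \PP\{Z_T>\lambda\}\le C_TU(u)\lambda^{-\eta}
 \qquad(u\in\mathscr E,\ \lambda>0),\label{eq:tail}\\
 P_tU(u)\le C\exp\bigl(C_\nu\eta e^{-\nu(t-1)}\|u\|^2\bigr)
 \qquad(u\in H^1,\ t\ge1).\label{eq:down}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $u$ is analytic. Indeed, the solutions starting from
$e^{-A/n}u$ converge in $H$, locally uniformly in time, by \eqref{eq:L2diff}.
The quantities $U$ and $Z_T$ are lower semicontinuous under this convergence,
and $U(e^{-A/n}u)\to U(u)$ for $u\in\mathscr E$, so Fatou's lemma applies. For
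analytic $u$, Lemma~\ref{lem:smooth} justifies It\^o's formula after
localization.

Let $\mathcal L$ be the generator and write $U=e^{\eta\Psi}$, where
$\Psi=\log K+C_\nu\|v\|^2$. The first two derivatives of $K$ along each $b_i$
are bounded by $CK$. Lemma~\ref{lem:cascade} and the choice of $C_\nu$ give
\[
 \mathcal L\Psi\le C-c\mathcal B,\qquad
 \sum_i(\partial_{b_i}\Psi)^2\le C(1+\|v\|^2)\le C(1+\mathcal B).
\]
If $\theta$ is small, it follows that
\begin{align}\label{eq:LU}
 \mathcal LU\le(C-c\mathcal B)U.
\end{align}
Thus $e^{-Ct}U(v_t)+c\int_0^te^{-Cs}(U\mathcal B)(v_s)\dd s$ is a nonnegative
supermartingale. This proves the first bound in \eqref{eq:tail}. By the maximal
inequality, outside an event of probability $C_TU(u)\lambda^{-\eta}$, both
$\sup_{t\le T}U$ and $\int_0^TU\mathcal B$ are at most $\lambda^\eta$. Then
$K\le\lambda$ and $\|\Delta v\|^2\le K\mathcal B\le\lambda^{1-\eta}U\mathcal B$,
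so $Z_T\le2\lambda$. This proves the second bound.

Put $\kappa=C_\nu\eta$ and $\beta=\sum_i\|b_i\|^2$, and decrease $\theta$ so that
$2\kappa\beta\le\nu$. With $\kappa_s=\kappa e^{-\nu(t-s)}$, Poincar\'e's
inequality gives
$(\partial_s+\mathcal L)e^{\kappa_s\|v\|^2}\le\beta\kappa_se^{\kappa_s\|v\|^2}$.
Hence
\begin{align}\label{eq:energy}
 \E e^{\kappa\|v_t\|^2}\le C\exp(\kappa e^{-\nu t}\|u\|^2).
\end{align}
For $t\le1$, \eqref{eq:LU} and coercivity give
\[
 (\partial_t+\mathcal L)(t^{11}U)\le t^{11}U\,(C/t-cK^{1/10})\le Ce^{\kappa\|v\|^2},
\]
because the middle expression is negative unless $K\le Ct^{-10}$. By
\eqref{eq:energy}, $P_1U(u)\le Ce^{\kappa\|u\|^2}$. The Markov property and
\eqref{eq:energy} now give \eqref{eq:down}.
\end{proof}

\subsection{Quantitative Fourier generation}\label{sec:gen}
Fix $j_0$. A \emph{chain of length $j$} is a vector
\[
 \sB(g_j,\sB(g_{j-1},\dots,\sB(g_1,g_0)\dots)),\qquad
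 g_i\in E_{j_0},\quad\|g_i\|\le1.
\]

\begin{proposition}\label{prop:gen}
The union of the $E_j$ contains every trigonometric polynomial in $H$. There are
$j_0$ and $C$ such that, for all $N\ge1$ and $p\in H$,
\[
 \|\Pi_Np\|\le e^{CN}\sup\{|\langle p,g\rangle|:g\text{ is a chain of length at most }CN\}.
\]
\end{proposition}

\begin{proof}
Write $s\wedge k=s^\perp\cdot k$. For $n\ge n'\ge1$, substitution in the
definition of $B$ gives
\begin{gather}
 \sB(\phi_s,\phi_{k,n,a})=\ii\phi_{k+s,n,M_s(k)a},\qquad
 M_s(k)a=(s\wedge k)a+(s\cdot a)s^\perp,\label{eq:transport}\\
 \sB(\phi_{k,n,a},\phi_{l,n',b})=\frac\ii2\sum_\pm\mathsf P\phi_{k+l,n\pm n',\Gamma_\pm},
 \label{eq:channels}\\
 \Gamma_\pm=\frac{a\cdot(nl\mp n'k)}{n}\,b\mp\frac{b\cdot(nl\mp n'k)}{n'}\,a.\notag
\end{gather}
We record four special cases, with $k\ne0$:
\begin{align}
 B(\phi_{k,n,a},\phi_{k,n,a})&=\ii(a\cdot k)\mathsf P\phi_{2k,0,a},\label{eq:self}\\
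 \sB(\phi_s,\phi_{-s,n,s})&=\ii|s|^2\phi_{0,n,s^\perp},\label{eq:zero}\\
 \sB(\phi_{k,1,a},\phi_{0,1,a})&=\ii\phi_k\qquad\text{for }a=(k+k^\perp)/|k|,\label{eq:baro}\\
 \sB(\phi_{e_1,n,a},\phi_{0,1,e_1})
 &=\frac\ii2\sum_\pm\mathsf P\phi_{e_1,\,n\pm1,\,a\mp a_1e_1/n}.\label{eq:raise}
\end{align}
Let $\mathcal E=\bigcup_jE_j^{\mathbb C}$ and
$\mathcal S=\{s\ne0:\phi_s\in\mathcal E\}$. The set $\mathcal S$ is symmetric and
generates $\Z^2$. Put $V_{k,n}=\{a:\phi_{k,n,a}\in\mathcal E\}$.

\emph{Step 1: horizontal transport.}
Call a step $k\to k+s$, with $s\in\mathcal S$, \emph{regular} if
$s\wedge k\ne0$. Then $M_s(k)$ is invertible, since its determinant is
$(s\wedge k)^2$, and the reverse step is also regular.

Any walk between nonzero points can be made regular. An irregular step between
nonzero points is replaced by $k\to k+t\to k+t+s\to k+s$, where
$t\in\mathcal S$ is not parallel to $s$. A passage $k\to0\to k'$ is replaced by
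$k\to k+k'\to k'$ if $k\wedge k'\ne0$. Otherwise it is replaced by
$k\to k+t\to t\to t+k'\to k'$, with $t$ not parallel to $k$.

By \eqref{eq:transport}, the dimension $m_n$ of $V_{k,n}$ is therefore the same
for all $k\ne0$. Also $m_n\ge1$ if $V_{0,n}\ne\{0\}$, because
$M_s(0)a=(s\cdot a)s^\perp$ and $\mathcal S$ spans the plane.

\emph{Step 2: $m_n$ is never one.}
Suppose $m_n=1$. Let $s,t\in\mathcal S$ be nonparallel, and let $k=xs+yt$ be a
lattice point other than $0$ and $-s-t$, with $x,y\in\R$. In the basis
$(s^\perp,t^\perp)$,
\[
 M_s(k)=(s\wedge t)\begin{pmatrix}y&-1\\0&y\end{pmatrix},\qquad
 M_t(k)=(s\wedge t)\begin{pmatrix}-x&0\\1&-x\end{pmatrix}.
\]
Let $a=\xi s^\perp+\zeta t^\perp$ span $V_{k,n}$. The vectors $M_t(k+s)M_s(k)a$
and $M_s(k+t)M_t(k)a$ lie on the line $V_{k+s+t,n}$. Their determinant in this
basis is $-(s\wedge t)^4(y\xi+x\zeta)^2$, so it must vanish, and
\begin{align}\label{eq:line}
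 V_{xs+yt,n}=\mathbb C\,(xs-yt)^\perp.
\end{align}
Choose integers $x,y\ge1$ with $x|s|\ne y|t|$, and take $a=(xs-yt)^\perp$. Then
\[
 a\cdot k=2xy\,(s\wedge t)\ne0,\qquad a\cdot k^\perp=x^2|s|^2-y^2|t|^2\ne0.
\]
By \eqref{eq:self}, $2k\in\mathcal S$. Now apply \eqref{eq:line} to the pair
$(s,2k)$ at the same point $k=0\cdot s+\frac12(2k)$. It gives
$V_{k,n}=\mathbb Ck^\perp$, which contradicts $a\cdot k\ne0$.

\emph{Step 3: finitely many initial modes.}
Suppose $m_n=m_{n'}=2$ and $n>n'$. In \eqref{eq:channels} take $k=ne_1$,
$l=n'e_1$ and $a=b=e_1$. Then $\Gamma_+=0$ and $\Gamma_-\ne0$, so $m_{n-n'}=2$.
Euclid's algorithm and Definition~\ref{def:sat} give $m_1=2$. Next,
\eqref{eq:zero} gives $V_{0,1}=\mathbb C^2$, and \eqref{eq:baro} gives every
$\phi_k$. Finally, \eqref{eq:raise} with $n=1$ and $a=e_2$ gives $m_2=2$.

We may thus choose $j_0$ so that $E_{j_0}^{\mathbb C}$ contains
$\phi_{\pm e_1}$, $\phi_{\pm e_2}$ and all modes at the frequencies $(0,1)$,
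$(e_1,1)$ and $(e_1,2)$.

\emph{Step 4: counting.}
Say that a frequency has \emph{order} $j$ if each unit mode at that frequency is
a complex combination of chains of length at most $j$, with coefficients of
total modulus at most $C_*^{j+1}$. If $C_*$ is large, each of the following
operations raises the order by at most one.
\begin{itemize}
\item Pass from $(e_1,n-1)$ and $(e_1,n)$ to $(e_1,n+1)$, for $n\ge2$, by
\eqref{eq:raise}. The map $a\mapsto a-a_1e_1/n$ has an inverse of norm at most $2$.
\item Pass from $(k,n)$ to $(k+s,n)$ by a regular step with
$s\in\{\pm e_1,\pm e_2\}$. Here $\|M_s(k)^{-1}\|\le2$.
\item Pass from $(-e_1,n)$ and $(-e_2,n)$ to $(0,n)$ by \eqref{eq:zero}, or from
$(k,1)$ to $(k,0)$ by \eqref{eq:baro}.
\end{itemize}
By the construction in Step~1, $O(|k|)$ regular unit steps lead from $e_1$ to
any $k\ne0$. So every frequency $(k,n)$ has order $O(|k|+n)$. Summing over the
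$O(N^3)$ modes of $H_N$ completes the proof.
\end{proof}

\subsection{A Malliavin observability estimate}\label{sec:obs}
For large real $N$ set
\begin{align}\label{eq:parameters}
 T=N^{-1/2},\qquad L=N^2,\qquad M=e^{N^{9/8}},\qquad\delta=e^{-N^{4/3}}.
\end{align}
Let $F_L=\Pi_LF$, and consider on $H_L\times H_L$ the Galerkin system and its
adjoint,
\begin{align}\label{eq:galerkin}
 \dd x=F_L(x)\dd t+Q\dd W,\qquad \dot p=-DF_L(x)^*p.
\end{align}
Both equations are solved \emph{forward} in time. The first has global
solutions by the energy inequality and the second is linear, so $(x,p)$ is a
diffusion. Let $J_{s,t}$ be the flow of $\dot\xi=DF_L(x)\xi$, and put
\[
 J=J_{0,T},\qquad \mathcal Ah=\int_0^TJ_{t,T}Qh_t\dd t\quad\text{for }h\in L^2(0,T;\R^m).
\]
Then $J^*p_T=p_0$ and $(\mathcal A^*p_T)(t)=Q^*p_t$.

\begin{proposition}\label{prop:obs}
Let $N$ be large and let $x_0\in H_L$ satisfy $\|x_0\|_{H^2}\le N^{1/9}$. With
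probability at least $1-N^{-2}$,
\begin{align}\label{eq:obs}
 \sup_{t\le T}|W_t|\le\tfrac12,\qquad \sup_{s\le t\le T}\|J_{s,t}\|\le C,\qquad
 JJ^*\le M^2\mathcal A\mathcal A^*+\delta^2I.
\end{align}
\end{proposition}

We first treat one covector on a very short interval. By \eqref{eq:bilinear},
for real or complex $x$ with $\|x\|\le3N$,
\begin{align}\label{eq:crude}
 \|F_L(x)\|\le CN^8,\qquad\|DF_L(x)\|\le CN^7.
\end{align}

\begin{lemma}\label{lem:cell}
There are constants $a\ge16$ and $C_2$ with the following property for large
$N$. If $\frac12N^{-a}\le\tau\le N^{-a}$, $\|x_0\|\le N$ and
$\|\Pi_Np_0\|\ge\frac12\|p_0\|$, then
\[
 \PP\Bigl\{\sup_{t\le\tau}|Q^*p_t|\ge N^{-C_2N}\|p_0\|\Bigr\}\ge\tfrac12.
\]
\end{lemma}

\begin{proof}
By linearity take $\|p_0\|=1$. Write $X=(x,p)$, and let $\partial_g$ denote
differentiation in $x$ along $g$. Let $\mathcal D_0$ be the generator of
\eqref{eq:galerkin}, and let $\mathcal D_i=\partial_{b_i}$ for $1\le i\le m$. For
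a word $\tw=(i_1,\dots,i_j)$ put
$\mathcal D_\tw=\mathcal D_{i_1}\cdots\mathcal D_{i_j}$ and $|\tw|=j$. Finally,
set $f_g(x,p)=\langle p,g\rangle$.

\emph{Step 1: one derivative is not too small.}
The drift of $x$ is quadratic in $x$, the drift of $p$ is affine in $x$, and the
second-order part of $\mathcal D_0$ has constant coefficients. Hence, whenever
$g$, $g'$ and $\sB(g,g')$ lie in $H_L$,
\[
 [\partial_g,[\partial_{g'},\mathcal D_0]]=-\partial_{\sB(g,g')},\qquad
 \partial_g\mathcal D_0f_{g'}=f_{\sB(g,g')}.
\]
By induction, for $g$ in the unit ball of $E_{j_0}$, the operator $\partial_g$ is
a combination of the $\mathcal D_\tw$, and $f_g$ is a combination of the
$\mathcal D_\tw f_{b_i}$. The lengths and coefficients are bounded independently
of $N$. A chain $g$ of length $j\le CN$ involves only frequencies $O(N)\le L$, so
\[
 f_g=\partial_{g_j}\mathcal D_0\cdots\partial_{g_1}\mathcal D_0f_{g_0}.
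\]
Expand this product and apply Proposition~\ref{prop:gen}. We obtain an integer
$k=\lceil CN\rceil$, a function $f=f_{b_i}$ and a word $\tw_0$ such that
\begin{align}\label{eq:lower}
 |\tw_0|\le k,\qquad|\mathcal D_{\tw_0}f(X_0)|\ge e^{-k}.
\end{align}

\emph{Step 2: no derivative is too large.}
Put $n=4k$. Apply Cauchy's estimates on complex balls whose radii decrease from
$3N$ to $2N$ in $n$ equal steps, each of size at least $c$. By \eqref{eq:crude},
each $\mathcal D_i$ multiplies the supremum by at most $CN^8\le N^9$. Therefore
\[
 |\mathcal D_\tw f(X)|\le N^{9(n+1)}\qquad(|\tw|\le n,\ \|X\|\le2N).
\]

\emph{Step 3: expansion.}
With the iterated integrals $I_\tw$ of Appendix~\ref{app:ito}, repeated use of
It\^o's formula gives
\[
 f(X_t)=Y(t)+R(t),\qquad Y=\sum_{|\tw|<n}\mathcal D_\tw f(X_0)\,I_\tw.
\]
Here $R$ is a sum of $(m+1)^n$ iterated integrals of length $n$, with innermost
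integrands $\mathcal D_\tw f(X_s)$. By Lemma~\ref{lem:ito} and \eqref{eq:lower},
there is a deterministic $t\le\tau$ such that, with probability at least $3/4$,
\[
 |Y(t)|\ge(Cn)^{-n}\bigl(\tau/(5n^3)\bigr)^ke^{-k}\ge N^{-C_3k}\tau^k.
\]

By \eqref{eq:crude} and $\tau\le N^{-16}$, the process $X$ stays in the ball of
radius $2N$ up to time $\tau$ with probability at least $15/16$. Replace the
integrands in $R$ by zero after the exit time. Each integration gains a factor
$\tau^{1/2}$ in $L^2(\PP)$. So Step~2 and Chebyshev's inequality give, with
probability at least $7/8$,
\[
 |R(t)|\le4(m+1)^nN^{9(n+1)}\tau^{n/2}\le N^{C_3k}\tau^{2k}.
\]
The constant $C_3$ does not depend on $a$. Take $a=\max\{16,2C_3+1\}$. On the
intersection of the two events, $|R(t)|\le\frac12|Y(t)|$, and therefore
$|Q^*p_t|\ge|f(X_t)|\ge N^{-C_2N}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obs}]
Let $G=\{\sup_{t\le T}|W_t|\le\frac12\}$, so that $\PP(G^c)\le Ce^{-c\sqrt N}$. On
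$G$, Lemma~\ref{lem:local} gives $\|x_t\|_{H^2}\le N^{1/8}$, and hence
$\Theta(x_t)\le C/T$. By \eqref{eq:onesided},
\begin{align}\label{eq:adjoint}
 \frac{\mathrm d}{\mathrm dt}\|p\|^2=2\nu\|\nabla p\|^2+2\langle B(p,x),p\rangle
 \ge\nu\|\nabla p\|^2-\frac CT\|p\|^2.
\end{align}
In particular $\|p_s\|\le C\|p_t\|$ for $s\le t\le T$, which is the bound on
$J_{s,t}$. Define a random seminorm on $H_L$ by
\[
 \mathsf n(p_0)=M\|Q^*p\|_{L^2(0,T)}+\delta\|p_T\|.
\]

\emph{Step 1: a fixed unit vector $p_0$.}
Divide $[0,T]$ into equal cells of a length $\tau$ allowed in
Lemma~\ref{lem:cell}. Call a cell $[s,s+\tau]$ \emph{low} if $\|x_s\|\le N$ and
$\|\Pi_Np_s\|\ge\frac12\|p_s\|$. Call it \emph{detected} if
$|Q^*p_t|\ge N^{-C_2N}\|p_s\|$ for some $t$ in it. Whether a cell is low is known
at time $s$. By the Markov property, a low cell is detected with conditional
probability at least $1/2$. So outside an event of probability $2^{-N^{15}}$,
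either some cell is detected or fewer than $N^{15}$ cells are low.

We claim that on $G$ each alternative implies $\mathsf n(p_0)\ge4$. By
\eqref{eq:crude}, $p$ is Lipschitz on each cell, with constant $CN^7\|p_s\|$.

If a cell is detected, then $|Q^*p|\ge\frac12N^{-C_2N}\|p_s\|$ on an interval of
length $N^{-2C_2N}$. As $\|p_s\|\ge c$, this gives
$\|Q^*p\|_{L^2}\ge N^{-3C_2N}\ge4/M$.

If fewer than $N^{15}$ cells are low, they have total length at most
$N^{15}\tau\le T/2$. Throughout every other cell
$\|\Pi_Np_t\|\le\frac34\|p_t\|$, and so
$\|\nabla p_t\|^2\ge\frac13N^2\|p_t\|^2$. Then \eqref{eq:adjoint} gives
$\|p_T\|\ge ce^{cN^{3/2}}\ge4/\delta$.

\emph{Step 2: all vectors.}
On $G$, \eqref{eq:crude} gives $\mathsf n(p_0)\le e^{N^8}\|p_0\|$. Since
$\dim H_L\le CN^6$, the unit sphere has an $e^{-N^8}$-net of at most
$e^{CN^{14}}$ points. Apply Step~1 to each of them. On $G$, outside an event of
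probability $e^{CN^{14}}2^{-N^{15}}$, we get $\mathsf n\ge3$ on the whole sphere.
Hence $\|p_0\|^2\le M^2\|Q^*p\|_{L^2}^2+\delta^2\|p_T\|^2$ for every solution.
Since $p_0\mapsto p_T$ is onto $H_L$, this is the last inequality in
\eqref{eq:obs}.
\end{proof}

\subsection{Smoothing in total variation}
For probabilities on $H^1$, let $\mathsf D_r(\mu_1,\mu_2)$ be the infimum of
$\PP\{\|X-Y\|>r\}$ over their couplings. Gluing with a maximal coupling shows that
\begin{align}\label{eq:glue}
 \mathsf D_r(\mu_1,\mu_2)\le\mathsf D_r(\mu_1,\mu_2')+\|\mu_2-\mu_2'\|_{\TV}.
\end{align}
Recall the analytic norm $[u]_\rho$ of Appendix~\ref{app:local}.

\begin{lemma}\label{lem:step}
Let $N$ be large, $T=N^{-1/2}$ and $r=e^{-N^{5/4}}$. For all probabilities
$\mu_1,\mu_2$ on $H^1$,
\[
 \mathsf D_{r^{4/3}}(\mu_1P_{2T},\mu_2P_{2T})\le\mathsf D_r(\mu_1,\mu_2)
 +(\mu_1+\mu_2)\{\|\cdot\|_{H^2}>N^{1/10}\}+N^{-1}.
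\]
\end{lemma}

\begin{proof}
\emph{Step 1: regularization.}
Take a coupling $(X,Y)$ of $\mu_1,\mu_2$. Run both states for time $T$ with one
independent Brownian motion, and call the result $(u,v)$. By
Lemma~\ref{lem:local} and \eqref{eq:L2diff},
\begin{align}\label{eq:prepared}
 [u]_T\le N^{1/9},\qquad[v]_T\le N^{1/9},\qquad\|u-v\|\le Cr
\end{align}
outside an event of probability
$\PP\{\|X-Y\|>r\}+(\mu_1+\mu_2)\{\|\cdot\|_{H^2}>N^{1/10}\}+N^{-2}$.

\emph{Step 2: the shift.}
Let $W',W''$ be new independent Brownian motions on $[0,T]$. Let $x'$ be the
Galerkin solution with data $(\Pi_Lu,W')$, and let $J,\mathcal A$ be its
derivatives. Put $\xi=\Pi_L(v-u)$ and
$\Sigma=M^2\mathcal A\mathcal A^*+\delta^2I$. If \eqref{eq:prepared} holds and
$(x',W')$ satisfies \eqref{eq:obs}, set
\[
 h=-M^2\mathcal A^*\Sigma^{-1}J\xi.
\]
Otherwise set $h=0$. In the first case
$J\xi+\mathcal Ah=\delta^2\Sigma^{-1}J\xi$, and $JJ^*\le\Sigma$ gives
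\begin{align}\label{eq:control}
 M^{-2}\|h\|_{L^2}^2+\delta^{-2}\|J\xi+\mathcal Ah\|^2
 =\langle\Sigma^{-1}J\xi,J\xi\rangle\le\|\xi\|^2\le Cr^2.
\end{align}
Apply Lemma~\ref{lem:split} with $\Xi=(u,v)$ and $\sigma=r^{1/2}$. Then
$\Phi_T(u,W)$ has law $\mu_1P_{2T}$, and the law of $\Phi_T(v,\widetilde W)$ is
within total variation distance $CMr^{1/2}\le N^{-2}$ of $\mu_2P_{2T}$.

\emph{Step 3: the error.}
Suppose that we are in the first case and that $\sup|W''|\le1$. By
Proposition~\ref{prop:obs}, this excludes a further event of probability at most
$2N^{-2}$. Now $\sup|W-W'|\le2\sigma$ and
$\sup|\widetilde W-W|\le CMr\le\sigma$, so all three drivers are bounded by one.

Let $x$ and $y$ be the Galerkin solutions with data $(\Pi_Lu,W)$ and
$(\Pi_Lv,\widetilde W)$, and put $e=y-x$. Since $\|\xi\|_{H^2}\le CL^2r$,
Lemma~\ref{lem:local} gives $\|e\|_{H^2}\le CMr$ and $\|x-x'\|_{H^2}\le C\sigma$ on
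$[0,T]$. As $F_L$ is quadratic,
\[
 \dot e=DF_L(x')e+Qh-\Pi_L\sB\bigl(\tfrac12(x+y)-x',e\bigr),\qquad e_0=\xi.
\]
By \eqref{eq:bilinear} the last term has norm at most $C\sigma Mr$. Variation of
constants and \eqref{eq:control} give $\|e_T\|\le C\delta r+CMr^{3/2}$. Adding the
two Galerkin errors from Lemma~\ref{lem:local}, with $\rho=T$, we find
\[
 \|\Phi_T(v,\widetilde W)-\Phi_T(u,W)\|
 \le C\bigl(\delta r+Mr^{3/2}+Ne^{-N^{3/2}}\bigr)\le r^{4/3}.
\]
The lemma follows from \eqref{eq:glue}.
\end{proof}

Set $\eta_0=\theta/13$, with $\theta$ from Lemma~\ref{lem:moments}, and fix
$\eta\le\eta_0$. Choose $t_*\ge1$ with $\theta e^{-\nu(t_*-1)}\le\eta/2$, and put
$T_0=t_*+2$. By \eqref{eq:down} with exponent $\theta$,
\begin{align}\label{eq:gain}
 P_tU_\theta(u)\le Ce^{C_\nu\eta\|u\|^2/2}\qquad(u\in H^1,\ t\ge t_*).
\end{align}

\begin{proposition}\label{prop:TV}
For $u\in\mathscr E$ and $v\in H^1$ with $0<\|u-v\|\le1$, and with
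$\ell=1+\log(1/\|u-v\|)$,
\[
 \|P_{T_0}(u,\cdot)-P_{T_0}(v,\cdot)\|_{\TV}
 \le C\bigl(U(u)+e^{C_\nu\eta\|v\|^2}\bigr)\ell^{-\eta}.
\]
\end{proposition}

\begin{proof}
We may assume that $\ell$ is large. Write
$\Lambda=U(u)+e^{C_\nu\eta\|v\|^2}$ and
\[
 m_t(R)=(P_t(u,\cdot)+P_t(v,\cdot))\{\|\cdot\|_{H^2}>R\}.
\]
If $Z_2\le R$, the solution spends at most time $1/R$ of $[0,2]$ outside the
$H^2$ ball of radius $R$. The Markov property at time $t_*$, \eqref{eq:tail} with
exponent $\theta$, and \eqref{eq:gain} therefore give
\begin{align}\label{eq:occupation}
 \int_{t_*}^{t_*+2}m_t(R)\dd t\le C\Lambda R^{-\theta}\qquad(R\ge1).
\end{align}
Define
\[
 r_0=\|u-v\|^{1/2},\quad r_{j+1}=r_j^{4/3},\quad
 N_j=(\log(1/r_j))^{4/5},\quad t_j=2\sum_{i<j}N_i^{-1/2}.
\]
The $N_j$ grow geometrically from $N_0\asymp\ell^{4/5}$, so
$t_j\uparrow t_\infty\le1$. For $t\in[t_*,t_*+1]$, iteration of
Lemma~\ref{lem:step} bounds
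$\mathsf D_{r_j}(P_{t+t_j}(u,\cdot),P_{t+t_j}(v,\cdot))$, for every $j$, by
\[
 \pi(t)=\mathsf D_{r_0}(P_t(u,\cdot),P_t(v,\cdot))
 +\sum_{i\ge0}\bigl(m_{t+t_i}(N_i^{1/10})+N_i^{-1}\bigr).
\]
If $\varphi:H\to[0,1]$ is Lipschitz, it follows that
\[
 |P_{t+t_j}\varphi(u)-P_{t+t_j}\varphi(v)|\le\pi(t)+r_j\operatorname{Lip}\varphi.
\]
Let $j\to\infty$ and use the continuity of paths. Such functions $\varphi$
determine the total variation norm on $H$, and the Borel sets of $H^1$ are Borel
in $H$. So the total variation distance at time $t+t_\infty$, and hence at time
$T_0$, is at most $\pi(t)$.

It remains to average over $t\in[t_*,t_*+1]$. The synchronous coupling,
\eqref{eq:L2diff} and \eqref{eq:tail} bound the first term of $\pi(t)$ by
$\PP\{Z_{T_0}>c\ell\}\le CU(u)\ell^{-\eta}$. By \eqref{eq:occupation}, the series
has average at most
$C\Lambda N_0^{-\theta/10}\le C\Lambda\ell^{-2\theta/25}\le C\Lambda\ell^{-\eta}$.
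\end{proof}

\subsection{Irreducibility and support}

\begin{lemma}\label{lem:small}
For every $R$ there are $t,p>0$ such that
$\|P_t(u,\cdot)-P_t(u',\cdot)\|_{\TV}\le1-p$ whenever $u,u'\in H^1$ and
$\|u\|,\|u'\|\le R$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:TV} there is $\varepsilon>0$ such that
$\|P_{T_0}(v,\cdot)-P_{T_0}(0,\cdot)\|_{\TV}\le\frac14$ when
$\|v\|\le\varepsilon$. Put $v^\flat=v-QW$. Then
$\langle B(v,v),v^\flat\rangle=\langle B(v,QW),v^\flat\rangle$. As long as $|W|$
is small,
\[
 \frac{\mathrm d}{\mathrm dt}\|v^\flat\|^2
 \le-2\nu\|\nabla v^\flat\|^2+C|W|(1+\|\nabla v^\flat\|^2)
 \le-\nu\|v^\flat\|^2+C|W|.
\]
Brownian motion stays small on any given interval with positive probability.
So there are $s,p_0>0$ with $P_s(u,\{\|\cdot\|\le\varepsilon\})\ge p_0$ for
$\|u\|\le R$. Running two independent copies up to time $s$ proves the lemma with
$t=s+T_0$ and $p=p_0^2/2$.
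\end{proof}

\begin{proposition}\label{prop:support}
Every invariant probability $\mu$ has full support in $H^1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:smooth}, $\mu(H^3)=1$. Let $S$ be the support of $\mu$ in $H^2$,
so that $S\cap H^3$ is dense in $S$. Suppose that $u\in S$ and that the solution
with driver $\omega$ lies in $C([0,t];H^2)$. By iteration of
Lemma~\ref{lem:local}, $\Phi_t$ is continuous at $(u,\omega)$ in the $H^2$
topology. Wiener measure has full support and $\mu$ is invariant, so
$\Phi_t(u,\omega)\in S$. Consider the convex cone
\[
 \mathcal C=\{g\in H^2:S+\lambda g\subset S\text{ for all }\lambda\ge0\}.
\]

\emph{Step 1: $E_0\subset\mathcal C$.}
For $|a|\le1$ take $\omega(s)=sa/t$. By \eqref{eq:mild},
$\Phi_t(u,\omega)\to u+Qa$ in $H^2$ as $t\to0$. Hence $S+Qa\subset S$, and we
iterate.

\emph{Step 2: if $g$ is a trigonometric polynomial with $\pm g\in\mathcal C$, then
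$-B(g,g)\in\mathcal C$.}
Let $u\in S\cap H^3$ and $t=\varepsilon\lambda^{-2}$, and let $\lambda\to\infty$. We
seek the unforced solution from $u+\lambda g$ on $[0,t]$ in the form
$\lambda g+y+e$, where $y_s=e^{-\nu sA}u-\lambda^2sB(g,g)$. Then $e_0=0$ and
\[
 \partial_se+\nu Ae=-\lambda\sB(g,e)-B(y+e,y+e)
 -\bigl\{\lambda\sB(g,y)+\nu\lambda Ag-\nu\lambda^2sAB(g,g)\bigr\}.
\]
Apply Duhamel's formula on the unit ball of $C([0,t];H^2)$. Since
$\|\sB(g,e)\|_{H^1}\le C_g\|e\|_{H^2}$, the first term defines a linear operator of
norm $C_g\lambda\sqrt t=C_g\sqrt\varepsilon$. This is at most $1/4$ for
$\varepsilon\le\varepsilon(g)$. The second term has size and Lipschitz constant
$O(t^{1/4})$, by \eqref{eq:duhamel}. The expression in braces is $O(\lambda)$ in
$H^2$, so it contributes $O(\lambda^{-1})$.

There is thus a fixed point $e$, and it tends to zero. The point $y_t+e_t$ lies
in $S$, because $\pm g\in\mathcal C$, and it converges to
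$u-\varepsilon B(g,g)$. By density, $S-\varepsilon B(g,g)\subset S$ for all
$\varepsilon\le\varepsilon(g)$, and we iterate.

\emph{Step 3: induction.}
The map $\sB$ commutes with horizontal translations and, up to sign, with
$g(\bx,z)\mapsto g(-\bx,z)$. By Definition~\ref{def:phase}, every $E_j$ is
therefore invariant under these operations. So $E_j$ is spanned by fields $g$ of
the form $a(z)\cos(k\cdot\bx)$ or $a(z)\sin(k\cdot\bx)$.

Suppose $E_j\subset\mathcal C$, and let $g$ be such a field. If $k=0$, then
$B(g,g)=0$. Otherwise $B(g,g)$ depends on $\bx$ only through a factor
$\sin(2k\cdot\bx)$, so translating $g$ by a quarter period reverses its sign. By
Step~2, $\pm B(g,g)\in\mathcal C$. For two such fields,
\[
 \mp\sB(g,g')=-B(g\pm g',g\pm g')+B(g,g)+B(g',g')\in\mathcal C.
\]
Hence $E_{j+1}\subset\mathcal C$. By Proposition~\ref{prop:gen}, $\mathcal C$
contains all trigonometric polynomials. Thus $S=H^2$, which is dense in $H^1$.
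\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:tail}, $P_t$ restricts to $\mathcal X=\mathscr E$. We apply
Theorem~\ref{thm:criterion} twice: with $d$ and $q\le\eta$, and with $d_1$ and
$q\le\eta/2$.

Assumption~\ref{ass:lyap} follows from \eqref{eq:tail} and \eqref{eq:gain}, since
$U\le U_\theta$. Assumption~\ref{ass:small} is Lemma~\ref{lem:small}.
Assumption~\ref{ass:smooth} is Proposition~\ref{prop:TV} for the metric $d$, and it
follows for $d_1$ because $d\le d_1$.

For Assumption~\ref{ass:amp} use the synchronous coupling, and let $Z,Z'$ be the
values of $Z_{T_0}$ for the two solutions. The exponents in \eqref{eq:L2diff} and
\eqref{eq:H1diff} are at most $CZ$ and $C(Z^2+Z'^2)$. By \eqref{eq:tail}, they
exceed $\lambda$ with probabilities at most $CV\lambda^{-\eta}$ and
$CV\lambda^{-\eta/2}$.

This proves (i) and (ii), and gives an invariant probability $\mu$ on
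$\mathscr E$. For $u\in H^1$, \eqref{eq:down} shows that $P_1(u,\cdot)$ is carried
by $\mathscr E$ and that $\|P_1(u,\cdot)\|_*\le Ce^{C_\nu\eta\|u\|^2}$. Then
\eqref{eq:harris} gives (iii) for $t\ge1$, and (iii) is trivial for $t\le1$. It
implies that $\mu$ is the only invariant probability on $H^1$. Full support is
Proposition~\ref{prop:support}.
\end{proof}

\appendix

\section{Local estimates for the primitive equations}\label{app:local}

Following \cite{FT}, we measure analyticity by
$[u]_\rho=\|e^{\rho A^{1/2}}u\|_{H^2}$. For $L$ with $E_0\subset H_L$, let $v^L$ be the
Galerkin solution starting from $\Pi_Lu$.

\begin{lemma}\label{lem:local}
There are $c_0,C>0$, independent of $L$, with the following property. Let
$R\ge1$, $\rho\in[0,1]$, $T\le c_0R^{-4}$, $[u]_\rho\le R$ and
$\sup_{t\le T}|\omega_t|\le1$. Then \eqref{eq:pe} with driver $\omega$ has a strong
solution $v\in C([0,T];H^2)$, and for $t\le T$,
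\[
 [v_t]_{\rho+t}+[v_t^L]_{\rho+t}\le CR,\qquad
 \|v_t-v_t^L\|_{H^2}\le CRe^{-\rho L}.
\]
On this set of data, $v$ and $v^L$ are $C$-Lipschitz functions of $(u,\omega)$,
from $H^2\times C([0,T];\R^m)$ to $C([0,T];H^2)$.
\end{lemma}

\begin{proof}
The mild form of the equation is
\begin{align}\label{eq:mild}
 v_t=e^{-\nu tA}u+Q\omega_t
 -\int_0^te^{-\nu(t-s)A}\{\nu AQ\omega_s+B(v_s,v_s)\}\dd s.
\end{align}
The Fourier coefficients of $B(f,g)$ are dominated by a constant times the
convolution of $|j||\hat f(j)|$ with $|j||\hat g(j)|$. The product of two $H^1$
functions on $\T^3$ lies in $W^{1,3/2}\subset H^{1/2}$, and the weight
$e^{\rho|j|}$ is submultiplicative. Therefore
$\|e^{\rho A^{1/2}}B(f,g)\|_{H^{1/2}}\le C[f]_\rho[g]_\rho$ for all $\rho\ge0$. For
$t\le1$, the operator $e^{tA^{1/2}-\nu tA}$ is uniformly bounded on $H^2$, and it
maps $H^{1/2}$ to $H^2$ with norm $Ct^{-3/4}$. Hence
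\begin{align}\label{eq:duhamel}
 \Bigl\|\int_0^\cdot e^{-\nu(\cdot-s)A}B(f_s,g_s)\dd s\Bigr\|_{\mathcal Y}
 \le CT^{1/4}\|f\|_{\mathcal Y}\|g\|_{\mathcal Y},
\end{align}
where $\|f\|_{\mathcal Y}$ is either $\sup_{t\le T}[f_t]_{\rho+t}$ or
$\sup_{t\le T}\|f_t\|_{H^2}$.

For small $c_0$, the right side of \eqref{eq:mild} preserves a ball of radius $CR$
in the first norm, and is a $\frac12$-contraction on it in both norms. The same is
true with $\Pi_L$ inserted. This gives existence, the analytic bounds and the
Lipschitz dependence. In the second norm it also gives
$\|\Pi_Lv-v^L\|_{\mathcal Y}\le\frac12\|v-v^L\|_{\mathcal Y}$. Thus
$\|v-v^L\|_{\mathcal Y}\le2\|v-\Pi_Lv\|_{\mathcal Y}\le CRe^{-\rho L}$.
\end{proof}

\begin{lemma}\label{lem:smooth}
A strong solution is continuous on $(0,\infty)$ with values in every $H^k$. If
$[u]_\rho<\infty$ for some $\rho>0$, this holds on $[0,\infty)$.
\end{lemma}

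\begin{proof}
We have $v_s\in H^2$ for almost every $s$. By Lemma~\ref{lem:local} and
uniqueness, it suffices to show that the $H^2$ norm cannot blow up afterwards.
Differentiate the nonlinearity once and argue as in \eqref{eq:bilinear}. The
terms arising from $\partial_zw=-\nabla_h\cdot v$ are bounded by
$C\|\nabla v\|_3\|\nabla v\|_6$. This gives
$\|B(v,v)\|_{H^1}\le C\|v\|_{H^{3/2}}\|v\|_{H^{5/2}}$. For $v^\flat=v-Q\omega$, the
$H^2$ energy estimate and interpolation then yield
\[
 \frac{\mathrm d}{\mathrm dt}\|v^\flat\|_{H^2}^2
 \le C_\omega\bigl(1+\|v\|_{H^{3/2}}^4\bigr)\bigl(1+\|v^\flat\|_{H^2}^2\bigr).
\]
The coefficient is locally integrable for a strong solution.
\end{proof}

\section{Nondegeneracy of iterated It\^o integrals}\label{app:ito}

Put $W_t^0=t$. For a word $\tw$ in the letters $0,\dots,m$, define
$I_\varnothing=1$ and $I_{\tw i}(t)=\int_0^tI_\tw\dd W^i$. We use two classical
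inequalities for polynomials $P$ of degree at most $n$.
\begin{itemize}
\item \emph{Markov's inequality:}
$\sup_{[0,s]}|P'|\le2n^2s^{-1}\sup_{[0,s]}|P|$. By duality it holds for
Hilbert-valued polynomials.
\item \emph{The Carbery--Wright inequality} \cite[Theorem~8]{CW}: if $P\ne0$ is a
polynomial in finitely many independent standard Gaussian variables, then
\[
 \PP\{|P|\le\varepsilon\|P\|_{L^2(\PP)}\}\le C_0n\varepsilon^{1/n},
\]
with an absolute constant $C_0$. By $L^2$ approximation, it holds on the sum of
the Wiener chaoses of order at most $n$.
\end{itemize}

\begin{lemma}\label{lem:ito}
Let $n\ge1$, $0<\tau\le1$ and $Y=\sum_{|\tw|\le n}c_\tw I_\tw$, with deterministic
coefficients. There is a deterministic $t\in[0,\tau]$ such that, for every
word $\tw$ with $|\tw|\le n$,
\[
 \PP\Bigl\{|Y(t)|\ge(4C_0n)^{-n}\Bigl(\frac{\tau}{5n^3}\Bigr)^{|\tw|}|c_\tw|\Bigr\}
 \ge\frac34.
\]
\end{lemma}

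\begin{proof}
We have $\dd Y=\sum_{i=0}^mY^i\dd W^i$, where $Y^i=\sum_\tw c_{\tw i}I_\tw$ has the
same form as $Y$. Write $\|Y\|_s=\sup_{t\le s}\|Y(t)\|_{L^2(\PP)}$. Let
$\tau/2\le s\le\tau$ and $t\le s'=s-\tau/(2n)$.

The function $r\mapsto\E[Y(t+r)\mid\mathcal F_t]$ is an $L^2(\PP)$-valued
polynomial of degree at most $n$, with derivative $Y^0(t)$ at $r=0$. Its norm is
at most $\|Y\|_s$ on $[0,\tau/(2n)]$. By Markov's inequality,
\[
 \|Y^0(t)\|_{L^2(\PP)}\le4n^3\tau^{-1}\|Y\|_s.
\]
By It\^o's product rule and induction on the lengths of the words, $\E Y(t)^2$ is
a polynomial in $t$ of degree at most $2n$. Markov's inequality again gives
\[
 \sum_{i=1}^m\E Y^i(t)^2=\frac{\mathrm d}{\mathrm dt}\E Y(t)^2-2\E[Y(t)Y^0(t)]
 \le(16n^2+8n^3)\tau^{-1}\|Y\|_s^2.
\]
Thus $\|Y^i\|_{s'}\le5n^3\tau^{-1}\|Y\|_s$ for every $i\ge0$.

Apply this to the letters of $\tw$, from last to first, and evaluate at time zero.
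We obtain $|c_\tw|\le(5n^3/\tau)^{|\tw|}\|Y\|_\tau$. Choose $t$ at which the supremum
in $\|Y\|_\tau$ is attained. Since $Y(t)$ lies in the sum of the chaoses of order at
most $n$, the Carbery--Wright inequality with $\varepsilon=(4C_0n)^{-n}$ completes
the proof.
\end{proof}

\end{document}
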